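# Dynamic planar nearest neighbors with faster deletions and optimal query time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain the lower envelope of $n$ bivariate functions under insertions, deletions and vertical ray shooting. For functions with connected Voronoi regions, we reduce the best known deletion time from $O(\log^4 n)$ to $O(\log^3 n\log\log n)$, keeping insertions and queries at $O(\log^2 n)$. This covers $L_p$ norms, additively weighted distances and disjoint convex sites. For planes, and hence for Euclidean nearest neighbors, we also obtain the optimal query time $O(\log n)$, with insertions in $O(\log^{2+\varepsilon}n)$ time and deletions in $O(\log^{3+\varepsilon}n)$ time. Earlier fully dynamic structures with logarithmic query time took $n^\varepsilon$ time per update.

## 1. Introduction

We maintain a set of $n$ functions $\mathbb R^2\to\mathbb R$. A query asks which function is lowest at a point $q$. For distance functions of sites, this is dynamic nearest neighbor search.

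Kaplan, Mulzer, Roditty, Seiferth and Sharir [12], extending Chan's structure for planes [5], gave the first polylogarithmic solution for *surfaces*. These are continuous functions of constant description complexity such that every subset has a lower envelope of linear complexity. In the table, update times are amortized, and expected for randomized structures. Throughout, $\varepsilon\in(0,1]$ is fixed.

| Source | Functions | Query | Insertion | Deletion |
|---|---|---|---|---|
| Agarwal–Matoušek [2]; Agarwal–Efrat–Sharir [1] | planes; surfaces | $\log n$ | $n^\varepsilon$ | $n^\varepsilon$ |
| Kaplan et al. [12] | surfaces | $\log^2 n$ | $\log^5 n\,\lambda_s(\log n)$ | $\log^9 n\,\lambda_s(\log n)$ |
| Kaplan et al. [12] | planes | $\log^2 n$ | $\log^3 n$ | $\log^5 n$ |
| Chan [6]; Liu [14] | planes; surfaces | $\log^2 n$ | $\log^2 n$ | $\log^4 n$ |
| de Berg–Staals [4] | Euclidean | $\log^2 n/\log\log n$ | $\log^{3+\varepsilon}n$ | $\log^{5+\varepsilon}n$ |
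| **Theorem 1** | surfaces with connected regions | $\log^2 n$ | $\log^2 n$ | $\log^3 n\log\log n$ |
| **Theorem 2(a)** | planes | $\log n$ | $\log^{2+\varepsilon}n$ | $\log^{3+\varepsilon}n$ |
| **Theorem 2(b)** | planes | $\log n\log\log n$ | $\log^2 n$ | $\log^3 n\log\log n$ |

Iacono and Nekrich [10] achieved $O(\log n)$ Euclidean queries with $O(\log^{1+\varepsilon}n)$ updates when there are no deletions, or when deletion times are known in advance; see also [11]. Wang [16] announced $O(\log^3 n\log\log n)$ deletions with $O(\log^3 n/\log\log n)$ queries. The arXiv version of that paper reports an error that invalidates the result.

For a function $h$ and a set $X$ of other functions, let
$$V(h,X)=\{q: h(q)<g(q)\text{ for all }g\in X\}.$$
A set of functions has **connected regions** if every such $V(h,X)$ is connected or empty.

**Theorem 1.** For surfaces with connected regions, there is a Las Vegas data structure with worst-case query time $O(\log^2 n)$, expected amortized insertion time $O(\log^2 n)$, and expected amortized deletion time $O(\log^3 n\log\log n)$.

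**Theorem 2.** For planes, there are Las Vegas data structures with

* (a) worst-case query time $O(\log n)$, expected amortized insertion time $O(\log^{2+\varepsilon}n)$, and expected amortized deletion time $O(\log^{3+\varepsilon}n)$;
* (b) worst-case query time $O(\log n\log\log n)$ and the update times of Theorem 1.

All three structures use $O(n\log^\varepsilon n)$ expected space. We prove the bounds for every fixed sequence of operations. The answers do not depend on the random choices, so the bounds also hold when operations depend on earlier answers. By lifting and duality, Theorem 2 covers Euclidean nearest and farthest neighbors in the plane, and extreme point queries in $\mathbb R^3$.

**Scope.** Connectedness is an extra hypothesis compared with [12, 14], but it holds for the nearest neighbor problems that motivate those papers. For planes the regions are convex.

For a norm or convex distance function, let $q\in V(h,X)$, and move $q$ straight toward its nearest point on the site of $h$. Then $h$ decreases at unit speed, and by the triangle inequality no other distance function decreases faster. So the segment stays in $V(h,X)$. This proves connectedness for point sites with arbitrary additive weights. It also proves it for pairwise disjoint convex sites, since each such site lies in its own region.

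We claim nothing for families with disconnected regions. For planes, the structures of [6, 12] have the advantage of being deterministic, and [12] uses linear space.

**Ideas and credit.** Like Chan [5], we keep a logarithmic number of static blocks, as in Bentley and Saxe [3], and reinsert the functions that a deletion might expose. There are two new ingredients.

1. We certify the region of a function by its Voronoi neighbors in a sample, so that $O(\log\log n)$ sampling scales suffice. A uniform sample does not work, because one function can be a neighbor of all the others. We instead stop a balancing process at a random time (Section 3). Keeping one budget across all scales follows [12].
2. We search all blocks simultaneously. The nodes that may hold the answer form a tournament in a graph of small out-degree, so one node can represent them all (Section 5). The principle that a block may be skipped when it cannot hold the answer appears in [10], which also uses planar separators.

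## 2. Preliminaries

We use the model of [12]. Each function is given by a parameter vector in $\mathbb R^d$ through a fixed semialgebraic formula. Semialgebraic predicates of constant size take constant time. The functions and the coordinate frame are in general position. Query points are perturbed symbolically, so they avoid all boundaries and ties. When an order on functions is needed, we order their parameter vectors lexicographically.

The query domain is the plane, except in Section 5, where it is a closed square. Topological terms are relative to this domain.

Let $\mathcal M(X)$ be the vertical decomposition of the minimization diagram of $X$. Its open pseudo-trapezoids are *cells*. The *ceiling* of a cell is the function of $X$ that is lowest on it. The map $\mathcal M(\emptyset)$ has one cell, with ceiling $+\infty$. A function *conflicts* with a cell if it is below the ceiling somewhere on the cell. We use two standard facts.

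* **(F1)** $\mathcal M(X)$ has complexity $O(|X|+1)$, and each point lies in the closure of $O(1)$ cells.
* **(F2)** Each cell has a defining set of $O(1)$ functions, including its ceiling. The cell belongs to $\mathcal M(X)$ exactly when $X$ contains its defining set and no function that conflicts with it.

A *$p$-sample* contains each element independently with probability $p$.

**Lemma 3** (Clarkson–Shor [8]). Let $R,A$ be disjoint, and let $Q$ be a $p$-sample of $A$. Let $n_\Delta$ be the number of functions of $A$ that conflict with $\Delta$. For $e\in\{0,1,2\}$,
$$\mathbb E\sum_{\Delta\in\mathcal M(R\cup Q)}n_\Delta^e=O\big(p^{-e}(1+|R|+p|A|)\big).$$

*Proof.* A cell that can occur, with $d_\Delta=O(1)$ defining functions in $A$, occurs with probability $p^{d_\Delta}(1-p)^{n_\Delta}$. Since $1-p\le(1-p/2)^2$,
$$n_\Delta^e\,p^{d_\Delta}(1-p)^{n_\Delta}=O(p^{-e})\,(p/2)^{d_\Delta}(1-p/2)^{n_\Delta}.$$
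Sum over the cells and apply (F1) to a $(p/2)$-sample. ∎

For $h\notin X$, let $C(h,X)\subseteq X$ be the set of ceilings of the cells of $\mathcal M(X)$ that conflict with $h$. Equivalently, $g\in C(h,X)$ if at some point $g$ is strictly lowest in $X$ and $h$ is lower still.

**Lemma 4.** Assume connected regions.

* (a) If $V(h,X)\ne\emptyset$, then $V(h,C(h,X))=V(h,X)$.
* (b) If $V(h,X)=\emptyset$, then $V(h,Y)=\emptyset$ for some $Y\subseteq X$ with $|Y|\le4$.

*Proof.* (a) A boundary point $q$ of $V(h,X)$ is a limit of points of $V(h,X)$ lying in a single cell. The ceiling $g$ of that cell belongs to $C(h,X)$ and satisfies $g(q)=h(q)$. So $q\notin V(h,C(h,X))$. Hence $V(h,X)$ is nonempty, open and closed in the connected set $V(h,C(h,X))$.

(b) This is a known topological Helly argument; see [15]. Let $Y\subseteq X$ be minimal with $V(h,Y)=\emptyset$, and suppose it contains distinct $g_1,\dots,g_5$. Choose $x_i\in V(h,Y\setminus\{g_i\})$, and join $x_i$ to $x_j$ by a path in $V(h,Y\setminus\{g_i,g_j\})$. In any continuous map of $K_5$ to the plane, the images of two vertex-disjoint edges meet (van Kampen–Flores). Their common point lies in $V(h,Y)$, a contradiction. ∎

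**Lemma 5.** Given a map $\mathcal M(X)$ with $r$ cells and a number $\Gamma\ge2$, one can in polynomial time remove $O(r/\Gamma^2)$ cells and partition the others into groups of at most $\Gamma^4$ cells, so that cells in different groups have disjoint closures.

*Proof.* Form the bipartite graph joining each cell to the vertices and edges on its boundary. It is planar and has size $O(r)$. By Lipton and Tarjan [13], removing $O(r/\Gamma^2)$ nodes leaves components of size at most $\Gamma^4$. For each removed vertex or edge of the map, also remove its $O(1)$ incident cells. Group the remaining cells by component. ∎

Let $Z$ be a collection of functions and cells. For a further function $g$, the *pattern* of a point $q$ records which cells of $Z$ contain $q$, and the outcome of every comparison at $q$ among $g$ and the functions of $Z$. The *type* of $g$ over $Z$ consists of the set of patterns that occur, together with the lexicographic position of $g$ relative to the functions of $Z$.

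**Lemma 6.** If $|Z|\le z$ and $z\ge2$, any set $A$ of functions can be partitioned in time $z^{O(1)}+O(|A|\log z)$ into $z^{O(1)}$ classes, each of a single type over $Z$.

*Proof.* Let $a$ be the parameter vector of $g$. The pattern and the lexicographic position are determined by the signs of $O(z^2)$ polynomials of bounded degree in $(a,q)\in\mathbb R^{d+2}$. Compute their cylindrical algebraic decomposition in time $z^{O(1)}$. The type is constant on each cell of the induced decomposition of $\mathbb R^d$. Locating $a$ in that decomposition takes $d$ binary searches [7]. ∎

For sets of polylogarithmic size we use the following result.

**Fact 7** ([1, 2]). For every fixed $\delta>0$, the lower envelope of $k$ surfaces can be maintained in $O(k^{1+\delta})$ space, with $O(k^\delta)$ amortized update time and $O(\log k)$ worst-case query time.

## 3. Blocks

Let $N$ exceed a sufficiently large constant. Put $L=\lceil\log_2N\rceil$ and $\Gamma=L^2$. Fix an integer $b$ with $2\le b\le\sqrt L$.

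**Proposition 8.** From a set $S$ of $m\le2N$ surfaces with connected regions, one can build a *block* in expected time $O(mL)$ and expected space $O(m(L^\varepsilon+b\log_bL))$. It has a *kept* set $G\subseteq S$ with $|S\setminus G|\le m/(8b)$, and a set of *witnesses* $W(h)\subseteq S\setminus\{h\}$ for each $h\in G$. Moreover:

* (a) For **every** $g\in S$, the expected number of $h\in G$ with $g\in W(h)$ is at most $\Lambda=O(b^2\log_bL)$.
* (b) The functions of $G$ are initially *active*, and each can be deactivated in $O(L)$ amortized time. A search with a point $q$ takes $O(L)$ time and returns an active function or nothing. If the lowest active function at $q$ is below all its witnesses at $q$, the search returns it.

### 3.1 The tree

Let $c$ be a sufficiently large integer constant, and put $H=\lfloor\log_\Gamma m\rfloor$ and $\rho_0=0$. While $H-\rho_j\ge c$, let $w_{j+1}$ be the largest of $1,b,b^2,\dots$ satisfying
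$$c\,w_{j+1}\le H-\rho_j,$$
and put $\rho_{j+1}=\rho_j+w_{j+1}$.

The resulting nonincreasing sequence $(w_1,\dots,w_\ell)$ is the *schedule*. Each value occurs at most $cb$ times, so $\ell=O(b\log_bL)$. Also $\ell\le H\le L$. With $k_j=m/\Gamma^{\rho_j}$ we have
$$k_j\ge(\Gamma^{w_{j+1}})^c\quad(j<\ell),\qquad k_\ell<\Gamma^c.\tag{1}$$

The block is a tree. A node at depth $j$ has a set $A$ of *candidates* and a set $\Pi$ of cells. Let $R$ be the union of the defining sets of these cells. The *domain* $D$ of the node is the union of their closures. We maintain:

* **(N1)** $\Pi\subseteq\mathcal M(R)$ and $1\le|\Pi|\le\Gamma^4$. In particular, $|R|=O(|\Pi|)$.
* **(N2)** $A\cap R=\emptyset$ and $|A|\le\Gamma^5k_j$.
* **(N3)** $\emptyset\ne V(h,R)\subseteq D$ for each $h\in A$.

The root has $A=S$ and the single cell of $\mathcal M(\emptyset)$. Nodes at depth $\ell$ are *leaves*. A leaf has at most $\Gamma^{c+5}$ candidates, and it stores the active ones by Fact 7 with $\delta=\varepsilon/(2c+10)$.

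Every function has an *account*, initially zero, which it carries down the tree. The *budget* is $B=c_0b\ell$, for a large constant $c_0$. The construction discards some functions, and $G$ consists of all the others.

### 3.2 Splitting a node

Consider a node at depth $j<\ell$. Put
$$s=\Gamma^{w_{j+1}},\qquad k=k_{j+1},\qquad p=1/k,\qquad T=s^6.$$
Then $k\ge\Gamma$ and $p|A|\le\Gamma^5s\le T$.

For $h\in A$ and $Q\subseteq A$, put $X=R\cup(Q\setminus\{h\})$, and define a *certificate* $\omega(h,Q)$ as follows.

* If $V(h,X)\ne\emptyset$, let $\omega(h,Q)=C(h,X)$.
* Otherwise, let $\omega(h,Q)$ be the lexicographically first set $Y\subseteq C(h,R)\cup(Q\setminus\{h\})$ with $|Y|\le4$ and $V(h,Y)=\emptyset$. Such a set exists by (N3) and Lemma 4.

In both cases,
$$V(h,\omega(h,Q))=V(h,X),\qquad \omega(h,Q)\subseteq C(h,R)\cup Q.\tag{2}$$

**Step 1: choose a sample.** Let $A_1=A$. For $t=1,\dots,T$:

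1. Independently draw a $p$-sample $P_t$ of $A$ and a uniformly random $h_t\in A$. Put $Q_t=P_t\cap A_t$.
2. If $h_t\in A_t$, charge $p|A|/T$ to the account of every $g\in A_t$ with $g\in\omega(h_t,Q_t\cup\{g\})$.
3. Let $A_{t+1}$ consist of the functions in $A_t$ whose account is at most $B$.

Thus $g$ is charged whenever it *would* be a witness of $h_t$ if it were sampled. Finally, choose $\tau$ uniformly from $\{1,\dots,T\}$, independently of everything else, and put $Q=Q_\tau$.

**Step 2: certify.** If $|Q|>s^7$, discard all of $A$ and stop. Otherwise discard $Q$ and $A\setminus A_{T+1}$, and prepare $\mathcal M(R\cup Q)$ for point location. For each remaining $h$, add $\omega(h,Q)$ to $W(h)$. If $V(h,R\cup Q)=\emptyset$, then $h$ is *hidden*: it is kept, but takes no further part in the construction.

**Step 3: separate.** Call a cell *heavy* if more than $\Gamma k$ of the remaining candidates conflict with it. Apply Lemma 5 to $\mathcal M(R\cup Q)$. Discard every candidate that conflicts with a heavy cell or a removed cell.

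For each remaining candidate $h$, the region $V(h,R\cup Q)$ is connected, so all cells that conflict with $h$ lie in one group. Each group that has candidates becomes a child. It receives those candidates and the cells that conflict with them.

**The invariants hold.** For a child with defining functions $R'$, (N1) follows from (F2), and (N2) follows from the treatment of heavy cells. Each of its candidates $h$ satisfies $C(h,R\cup Q)\subseteq R'\subseteq R\cup Q$. Lemma 4 gives $V(h,R')=V(h,R\cup Q)$, which proves (N3). Thus $h$ conflicts with the same cells in both maps, and
$$C(h,R')=\omega(h,Q).\tag{3}$$

The cells of $\mathcal M(R)$ outside $\Pi$ conflict with no function of $A$. They therefore survive in $\mathcal M(R\cup Q)$, and they are given to no child. So the domain of a child lies in the domain of its parent. By Lemma 5, **nodes of equal depth have disjoint domains**.

### 3.3 Proof of Proposition 8

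**Searching.** Starting at the root, locate $q$ in $\mathcal M(R\cup Q)$ and move to the child that owns the cell, stopping if there is none. At a leaf, use Fact 7. This takes $O(\sum_jw_j\log\Gamma+\log L)=O(L)$ time.

Suppose $h\in G$ is below all its witnesses at $q$. By (2), $h$ is not hidden, and $q\in V(h,R\cup Q)$ at every internal node on its path. The search therefore reaches the leaf containing $h$. This proves (b).

**Charges equal loads in expectation.** At a node, define for $g\in A$
$$\lambda_t(g)=|\{h\in A_t:g\in\omega(h,Q_t)\}|.$$
Condition on everything before round $t$, and let $g\in A_t$. Since $g\notin R$, the event $g\in\omega(h,Q_t)$ requires $g\in Q_t$. Therefore
$$\Pr[g\in\omega(h,Q_t)]=p\,\Pr[g\in\omega(h,Q_t\cup\{g\})].$$
The expected charge to $g$ in round $t$ is thus
$$\frac{p|A|}{T}\cdot\frac1{|A|}\sum_{h\in A_t}\Pr[g\in\omega(h,Q_t\cup\{g\})]=\frac{\mathbb E\lambda_t(g)}T.$$
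If $g\notin A_t$, both the charge and $\lambda_t(g)$ are zero. Summing over $t$ gives
$$\mathbb E[\text{charge to }g\text{ at this node}]=\mathbb E\lambda_\tau(g).\tag{4}$$

By (2) and (3), a function $g$ first enters $W(h)$ at a node where $g\in Q$. At that node $h\in A_{T+1}\subseteq A_\tau$, so $h$ is counted by $\lambda_\tau(g)$. Sum (4) over the depths. The expected number of functions with witness $g$ is then at most the expected final account of $g$. Each charge is at most $1$, and charging stops once the account exceeds $B$. So this number is at most $B+1$.

**Sizes.** For a node, put $\mu=|\Pi|+p|A|$. Given $\tau$ and $A_\tau$, the set $Q$ is a $p$-sample of $A_\tau$. Let $n_\Delta$ count conflicts with $A_\tau$, which contains every candidate that survives Step 1. Lemma 3 gives
$$\mathbb E\sum_{\Delta\in\mathcal M(R\cup Q)}n_\Delta^e=O(\mu k^e)\qquad(e=0,1,2).\tag{5}$$

Let $Y_j$ be the total number of cells in nodes of depth $j$. The sum of $\mu$ over these nodes is at most $Y_j+\Gamma^{\rho_{j+1}}$. So $\mathbb EY_{j+1}\le c_1(\mathbb EY_j+\Gamma^{\rho_{j+1}})$ for a constant $c_1\ge1$. Since $Y_0=1$ and $\Gamma\ge2c_1$, induction gives
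$$\mathbb EY_j\le2c_1\Gamma^{\rho_j},\qquad \mathbb E\sum_{\text{depth }j}\mu k=O(m).\tag{6}$$

**Discards.** The certificate $\omega(h,Q)$ does not depend on whether $h\in Q$, and $p\le1/2$. For $h\notin Q$, its size is at most $4$ plus the number of cells that conflict with $h$. By (5),
$$\mathbb E\sum_{h\in A_\tau}|\omega(h,Q)|=O(\mu k).\tag{7}$$
By (4), (6) and (7), the expected sum of all final accounts is $O(m\ell)$. Hence $O(m\ell/B)$ functions exceed the budget in expectation.

The other expected losses at a node are:

* at most $|A|/s$ from the event $|Q|>s^7$, by Markov's inequality;
* at most $|A|/k$ from discarding $Q$;
* at most $\mathbb E\sum_\Delta n_\Delta^2/(\Gamma k)$ from heavy cells;
* $O(\mu/\Gamma^2)\cdot\Gamma k$ from removed cells that are not heavy.

Each is $O(\mu k/\Gamma)$. The total expected loss is therefore $O(m\ell/B+m\ell/\Gamma)$, which is at most $m/(32b)$ when $c_0$ and $N$ are large.

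We repeat the whole construction, with fresh accounts, until at most $m/(8b)$ functions are discarded and
$$Y_j\le\Gamma^{\rho_j+1}\quad\text{for all }j.\tag{8}$$
By Markov's inequality, an attempt fails with probability at most $1/4+O(\ell/\Gamma)\le1/2$. Conditioning on success at most doubles the expectation of a nonnegative variable. This proves (a), with $\Lambda=2(B+1)$.

**Construction time.** We do not perform the $T$ rounds on all of $A$. First draw all $P_t$ and $h_t$, generating each sample by geometric skips. Let $Z$ consist of these functions together with $R$. Its size is at most $|R|+T$ plus a binomial variable of mean at most $s^{12}$. So every fixed moment of $|Z|$ is $s^{O(1)}$.

Simulate Step 1 by brute force for the candidates in $Z$ only. This determines every $Q_t$, and whether $h_t\in A_t$.

The condition $g\in\omega(h_t,Q_t\cup\{g\})$ depends only on the type of $g$ over $Z$. Classify $A$ by Lemma 6. For one representative of each class, compute the total charge it would receive if it were never removed. A function belongs to $A_{T+1}$ exactly when its old account plus this total is at most $B$. In that case the sum is its new account.

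Next classify the survivors over $R\cup Q$ and the cells of $\mathcal M(R\cup Q)$. The type of $h$ determines its conflicting cells and $\omega(h,Q)$. So these are also computed once per class and then copied.

By (5) and (7), a node takes expected time
$$O\big(s^{c_2}+|A|\log s+\mu k\big),$$
where $c_2$ does not depend on $c$. Take $c\ge c_2$. The expected number of nodes at depth $j$ is $O(m/k_j)$, so by (1) and (6) this depth costs $O(m\log s)$ in expectation. The sum over all depths is $O(m\log m)$.

The leaves take $O(mL^\varepsilon)$ time and space. The maps and witness lists take $O(m\ell)$ expected space. ∎

## 4. Updates and the proof of Theorem 1

Divide the updates into phases. At the start of a phase, let $N$ be the larger of the current size and a sufficiently large constant. The phase ends after $\lfloor N/2\rfloor$ updates or $\lceil N/L^2\rceil$ deletions, whichever comes first. Put $J=\lceil\log_bN\rceil$.

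Each integer *level* $i\le J$ holds at most one block. To *distribute a set from level $i$*, build a block on it at level $i$, and distribute the discarded functions from level $i-1$. Sizes shrink by a factor of at least $8b$ per level. So distributing $x$ functions takes expected time $O(xL)$. We always start at a level $i\ge0$, so only $M=O(L/\log b)$ levels are ever used.

A phase starts by distributing all functions from level $J$. Its $t$-th update proceeds as follows.

1. An inserted function is put in a buffer.
2. A deleted function $g$ is deactivated. In every block, each active $h$ with $g\in W(h)$ is *displaced*: it is deactivated and put in the buffer. Inverted witness lists give these functions directly.
3. Let $i$ be the largest integer such that $b^i$ divides $t$. Collect the buffer and the active functions of all levels at most $i$. Destroy the blocks of those levels, and distribute the collected functions from level $i$.

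**Correctness.** After every update, each current function is active in exactly one block, and none of its witnesses in that block has been deleted. The lowest current function at $q$ is therefore below all its witnesses, and the search in its block returns it. Searching every block answers the query in $O(ML)$ time.

**Number of displacements.** Fix a deletion in the update sequence, say of $g$, and fix a level. The time at which that level was last rebuilt depends only on the update sequence, not on any random choice. Given its input, the block built there at that time, if any, used fresh randomness. By Proposition 8(a), the inverted list of $g$ in that block has expected length at most $\Lambda$. So a deletion displaces at most $M\Lambda$ functions in expectation.

**Cost of rebuilding.** Let $d_i(t)$ be the $i$-th base-$b$ digit of $t$, with $d_i(t)=0$ for $i<0$. After update $t$, give each function that is active at level $i$ the potential
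$$\phi_i(t)=b(J+1-i)-d_i(t)\ge0.$$
Treat the buffer as level $-1$. An insertion or a displacement then adds $O(bJ)$ potential.

Suppose update $t$ distributes $x$ functions from level $i$. Each of them had potential at least $\phi_i(t)+1$. One that ends at level $i-r$ has new potential at most $\phi_i(t)+2rb$. The values of $r$ sum to at most $x\sum_{r\ge1}(8b)^{-r}\le x/(4b)$. Potentials at higher levels do not change. The total potential therefore drops by at least $x/2$, which pays for the rebuilding at $O(L)$ time per unit.

The start of a phase creates $O(bN)$ potential. Charged to the preceding phase, it costs $O(bL)$ per update or $O(bL^3)$ per deletion. The expected amortized times are thus
$$\text{insertion: }O(bL^2),\qquad \text{deletion: }O(M\Lambda\cdot bL^2+bL^3)=O(b^3L^3\log_bL).\tag{9}$$

**Space.** The input of a block has size at most $2|G|$. Each function of $G$ is still active in that block, or was deleted or displaced from it during the current phase. The expected number of displacements in a phase is at most $\lceil N/L^2\rceil M\Lambda=O(N)$. So the expected space is $O(N(L^\varepsilon+b\log_bL))$.

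Taking $b=2$ proves Theorem 1. ∎

## 5. Searching all blocks at once

The functions are now planes $z=\alpha x+\beta y+\gamma$. A query minimizes the inner product of $(\alpha,\beta,\gamma)$ with $(x,y,1)$. Divide the latter vector by $\max(|x|,|y|,1)$. One coordinate becomes $\pm1$, and the other two lie in $[-1,1]$. So it suffices to maintain five instances whose query domain is the square $[-1,1]^2$. Every cell is then a bounded convex polygon with at most four sides.

We keep the structure of Section 4 and add a search index.

### 5.1 A graph on the nodes

For a block $\mathcal B$ and a depth $j\ge1$, let $E_{\mathcal B,j}$ be the pointwise minimum of all ceilings in its nodes of depth $j$. This function is concave.

**Lemma 9.** Let $\nu$ be a node of $\mathcal B$ at depth $j\ge1$, with domain $D_\nu$.

* (a) On each closed cell of $\nu$, the ceiling equals $E_{\mathcal B,j}$.
* (b) For each candidate $h$ of $\nu$, the set $\{h<E_{\mathcal B,j}\}$ lies in $D_\nu$.

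*Proof.* Part (b) follows from Lemma 4(a) and (N3).

For (a), let $F_j$ be the minimum of all functions in the samples $Q$ chosen at depths below $j$, with $F_0=+\infty$. Every ceiling at depth $j$ is such a function. So it suffices to show by induction that each ceiling equals $F_j$ on its closed cell.

Consider a child of a node $\nu$ of depth $j$. Its cells lie in $D_\nu$. On them, the ceiling is the minimum of $F_j$ and the sample of $\nu$. A function sampled at another node $\nu'$ of depth $j$ is below $F_j$ only within $D_{\nu'}$, by (N3). That domain is disjoint from $D_\nu$. So the ceiling equals $F_{j+1}$. ∎

Store the schedules of the current blocks in a trie. For a nonempty prefix $u=(w_1,\dots,w_j)$, let $\mathcal N_u$ be the set of depth-$j$ nodes of all blocks whose schedule begins with $u$.

Define a directed graph on $\mathcal N_u$ as follows. Take a node $\nu\in\mathcal N_u$, a cell of $\nu$ with ceiling $g$, a closed side $e$ of that cell, and another block $\mathcal B$ with nodes in $\mathcal N_u$. By concavity,
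$$\{x\in e:g(x)\le E_{\mathcal B,j}(x)\}\tag{10}$$
is a segment, a point, or empty. Whenever one of its endpoints lies in the domain of a depth-$j$ node $\nu'$ of $\mathcal B$, draw an arc $\nu\to\nu'$.

Domains of equal depth in one block are disjoint. So every out-degree is at most $8\Gamma^4M\le\Gamma^5$.

Call a node *eligible* for $q$ if $q$ lies in one of its cells and the ceiling of that cell has not been deleted. Its *height* is the value of that ceiling at $q$.

Let $h^*$ be the answer to the query $q$. Consider the block in which $h^*$ is active. If its schedule begins with $u$, the *target* $\nu^*\in\mathcal N_u$ is its depth-$j$ node that has $h^*$ as a candidate. By the search argument in Section 3.3, this node exists and $q$ lies in one of its cells. The ceiling of that cell is a witness of $h^*$. So the target is eligible.

**Lemma 10.** Let $\nu'\in\mathcal N_u\setminus\{\nu^*\}$ be eligible, with height at most that of $\nu^*$. Then there is an arc between $\nu'$ and $\nu^*$, in at least one direction.

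*Proof.* Both domains contain $q$, so the two nodes lie in different blocks. Let $E^*$ and $E'$ be the functions $E_{\mathcal B,j}$ of the blocks of $\nu^*$ and $\nu'$. Let $\Delta'$ be the closed cell of $\nu'$ containing $q$, and let $g'$ be its ceiling. Since $g'$ has not been deleted,
$$h^*(q)\le g'(q)\le E^*(q).$$

Choose a corner $v$ of $\Delta'$ that maximizes $g'-h^*$. Then $h^*<g'$ on the whole segment $qv$, unless $h^*$ and $g'$ are the same plane. Let $y$ be the last point of this segment at which the concave function $E^*-g'$ is nonnegative.

We claim that $y\in D_{\nu^*}$. We also claim that if $y\ne v$, then $y$ lies in a closed cell $\Delta$ of $\nu^*$ whose ceiling $g$ differs from $g'$.

* Suppose $g'\ne h^*$. Then $h^*(y)<E^*(y)$, so by Lemma 9(b) a neighborhood of $y$ lies in $D_{\nu^*}$. If $y\ne v$, then $E^*<g'$ just beyond $y$. Choose $\Delta$ to contain a sequence of such points converging to $y$.
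* Suppose $g'=h^*$. Then $E^*-h^*$ is positive at $q$, and by concavity it is positive on $[q,y)$. Since $D_{\nu^*}$ is closed, Lemma 9(b) gives $y\in D_{\nu^*}$. Any closed cell of $\nu^*$ containing $y$ will do, because the candidate $h^*$ is not a ceiling of $\nu^*$.

If $y=v$, then $v$ is an endpoint of (10) for a side of $\Delta'$. This gives the arc $\nu'\to\nu^*$.

Otherwise $g(y)=E^*(y)=g'(y)$, so $\sigma=\{g=g'\}$ is a line through $y$. Let $z$ be an endpoint of the possibly degenerate segment $\sigma\cap\Delta\cap\Delta'$. Then $z$ lies on a side $e$ of $\Delta$ or of $\Delta'$ that is not contained in $\sigma$. By Lemma 9(a),
$$E^*(z)=g(z)=g'(z)=E'(z).$$

Suppose $e$ is a side of $\Delta$. The set $\{x\in e:g\le E'\}$ contains $z$. It is contained in $\{x\in e:g\le g'\}$, of which $z$ is an endpoint. So $z$ is an endpoint of the first set too. Since $z\in D_{\nu'}$, we get the arc $\nu^*\to\nu'$. If $e$ is a side of $\Delta'$, the symmetric argument gives $\nu'\to\nu^*$. ∎

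For $\nu\in\mathcal N_u$, let $K(\nu)$ be the set of nodes reachable from $\nu$ by at most two arcs. It has size $O(\Gamma^{10})$.

Given $\mathcal C\subseteq\mathcal N_u$ and a point $q$, define a *leader* as follows. Let $U$ be the set of eligible nodes of $\mathcal C$ that are joined by an arc to every other eligible node of $\mathcal C$ of no greater height. Any two nodes of $U$ are joined by an arc. Keep one arc per pair to obtain a tournament, and let the leader be a node of maximum out-degree in it. If $U$ is empty, there is no leader.

**Corollary 11.** If $\nu^*\in\mathcal C$, then there is a leader $\nu$, and $\nu^*\in K(\nu)$.

*Proof.* Lemma 10 gives $\nu^*\in U$. In a tournament, a node of maximum out-degree reaches every node by at most two arcs. ∎

### 5.2 Tables and queries

Let $u$ be a trie vertex with last step $w$, and put $s=\Gamma^w$. We keep the following *tables* for $u$.

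* If $u$ has length one, it has one table, for the set $\mathcal C=\mathcal N_u$.
* Otherwise let $u^-$ be its parent. For each $\nu\in\mathcal N_{u^-}$ there is a table $(u,\nu)$. Its set $\mathcal C$ consists of the nodes of $\mathcal N_u$ whose parent in their block lies in $K(\nu)$.

Each of these parents has $O(s^7)$ children, so $|\mathcal C|=s^{O(1)}$.

For each table, form the arrangement of the lines supporting the sides of the cells in $\mathcal C$ and the lines on which two of their ceilings agree. On each face, the eligible nodes and the order of their heights are fixed. With the face we store its leader and the leaves in $\mathcal C$ whose domain contains it. A table is built in $s^{O(1)}$ time and supports point location in $O(\log s)$ time.

A query traverses the trie from the top. At a vertex $u$, it uses the table determined by the leader found at the parent, or the single table if $u$ has length one. It locates $q$, queries the listed leaves by Fact 7, and passes the new leader to all children of $u$. If there is no leader, that branch stops. Blocks with an empty schedule consist of one leaf and are queried directly. The lowest function found is returned.

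By Corollary 11 and induction along the schedule of the block of $h^*$, the target always belongs to $\mathcal C$. So the leaf containing $h^*$ is queried, and the answer is correct.

**Lemma 12.** A query takes $O(L\log_bL)$ time.

*Proof.* At most one leaf per block is queried. This costs $O(M\log L)=O(L\log_bL)$ in total.

A trie vertex with last step $w$ costs $O(w\log\Gamma)$. Fix $w$, and let $H_{\max}=O(L/\log\Gamma)$ be the largest value of $H$ of any block.

As long as a schedule has used only steps larger than $w$, its partial sum $\rho$ is a multiple of $bw$. The test $cw'\le H-\rho$, for a power $w'\ge bw$ of $b$, then depends only on $\lfloor H/(bw)\rfloor$. Hence there are at most $H_{\max}/(bw)+1$ distinct maximal prefixes made of steps larger than $w$.

Below each such prefix, the vertices with last step $w$ form a single path. The steps on that path sum to at most $\min(cbw,H_{\max})$. So the steps of size $w$ in the whole trie sum to at most $(c+1)H_{\max}$, and they cost $O(L)$ time. There are $O(\log_bL)$ values of $w$. ∎

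### 5.3 Maintaining the tables

When a plane is deleted, we rebuild every table in which it is a ceiling. Back pointers identify these tables. A table has $s^{O(1)}$ ceilings, and each is deleted at most once. So all such rebuilds cost $s^{O(1)}$ over the life of the table, and we charge this to its creation.

Now suppose a block with $m$ input planes is created or destroyed. For each nonempty prefix $u$ of its schedule, recompute the graph on $\mathcal N_u$. Then rebuild the tables of all children of these prefixes, and the table of the prefix of length one. No other graph or table is affected.

Fix such a prefix $u=(w_1,\dots,w_j)$, and put $s=\Gamma^{w_j}$. By (8), the nodes of $\mathcal N_u$ have at most $M\Gamma^{\rho_j+1}$ cells in total.

Each set (10) is obtained by intersecting a segment with a convex polyhedron. This takes $O(L)$ time after preprocessing the polyhedron in $O(L)$ time per facet [9]. Each endpoint is located by descending the tree of the other block, also in $O(L)$ time.

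Steps never increase, so each of the at most $L$ children of $u$ has a last step of at most $w_j$. All the work for $u$, including the prepaid rebuilds, is therefore $O(\Gamma^{\rho_j}s^{c_3})$, where $c_3$ does not depend on $c$.

By (1), $m=\Gamma^{\rho_j}k_j\ge\Gamma^{\rho_j}s^{c-1}$. Taking $c\ge c_3+2$, the work is $O(m/\Gamma)$ per prefix and $O(m)$ for the block. This is absorbed by the cost of building the block. The same estimate bounds the space of the index by the total input size of the current blocks.

So the update bounds (9) and the space bound still hold, and queries take $O(L\log_bL)$ time. Taking $b=\max(2,\lfloor L^{\varepsilon/3}\rfloor)$ proves Theorem 2(a). Taking $b=2$ proves Theorem 2(b). ∎

## References

1. P. K. Agarwal, A. Efrat, M. Sharir. Vertical decomposition of shallow levels in 3-dimensional arrangements and its applications. *SIAM J. Comput.* 29 (1999).
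2. P. K. Agarwal, J. Matoušek. Dynamic half-space range reporting and its applications. *Algorithmica* 13 (1995).
3. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms* 1 (1980).
4. S. de Berg, F. Staals. Dynamic data structures for $k$-nearest neighbor queries. arXiv:2109.11854.
5. T. M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. *J. ACM* 57 (2010).
6. T. M. Chan. Dynamic geometric data structures via shallow cuttings. *Discrete Comput. Geom.* 64 (2020). arXiv:1903.08387.
7. B. Chazelle, M. Sharir. An algorithm for generalized point location and its applications. *J. Symbolic Comput.* 10 (1990).
8. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
9. D. P. Dobkin, D. G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. *ICALP* 1990.
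10. J. Iacono, Y. Nekrich. Incremental planar nearest neighbor queries with optimal query time. *SoCG* 2025. arXiv:2504.07366.
11. J. Iacono, Y. Nekrich, M. P. Seybold. Incremental $k$-lowest planes and planar $k$-nearest neighbor with optimal query time. *ICALP* 2026.
12. H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth, M. Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. *Discrete Comput. Geom.* 64 (2020). arXiv:1604.03654.
13. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980).
14. C.-H. Liu. Nearly optimal planar $k$ nearest neighbors queries under general distance functions. *SIAM J. Comput.* 51 (2022).
15. J. Matoušek. A Helly-type theorem for unions of convex sets. *Discrete Comput. Geom.* 18 (1997).
16. H. Wang. Dynamic 3D convex hulls revisited and applications. *SODA* 2026. Version with error notice: arXiv:2602.18653.
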